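\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZFU}{\mathrm{ZFU}}
\newcommand{\KM}{\mathrm{KM}}
\newcommand{\KMU}{\mathrm{KMU}_0}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\AAA}{\mathrm{AAA}}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\title[Reflection with abundant urelements, without choice]{Without choice, second-order reflection with abundant urelements falls short of a supercompact cardinal}
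\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins and Yao showed that second-order reflection with the abundant atom axiom interprets a supercompact cardinal. We determine what remains when choice is assumed only for pure sets. We axiomatize exactly the pure structures that can be unrolled from models of second-order reflection with urelements. Every such structure is unrolled from a model, interpretable in it, whose atoms are not a union of $\Ord$ many sets. Three consequences follow. Reflection with more than $\Ord$ many atoms is consistent with $V=L$ and is no stronger than reflection without atoms. Reflection with the abundant atom axiom has a model as soon as some $\kappa$ is $\beth_\omega(\kappa)$-supercompact, and this is nearly optimal. Requiring the unrolled structure to satisfy $\ZFC$ gives a theory conservative over $\ZFC$ with one supercompact cardinal. None of the models constructed is bi-interpretable with a model of pure set theory.
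\end{abstract}

\maketitle

\section{Reflection and choice in urelement class theory}

The reflection principle of Bernays \cite{Ber} says that whatever is true of the universe with its classes is true of some transitive set with its subsets. In pure set theory this is a modest assumption, at the level of the indescribable cardinals. Urelements, or atoms, change the picture. Yao \cite{Yao22} used a $\kappa^+$-supercompact cardinal to build a model of the principle with more than $\Ord$ many atoms, leaving open whether such strength is needed. Hamkins and Yao \cite{HY} then proved that under their abundant atom axiom the principle interprets a supercompact cardinal.

In those theories the atoms are well-ordered. Indeed, it is shown in \cite{HY} that reflection turns the axiom of choice for sets into a well-order of the universe. Yet that article ends by arguing that urelements can matter to foundations only if they cannot be well-ordered. First-order reflection without choice is studied there and in \cite{Yao23}. Let us see what second-order reflection does in that setting.

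\subsection{Axioms}
We use two sorts, individuals (sets and atoms) and classes, and write $A$ for the class of atoms. The theory $\KMU$ is Kelley--Morse theory with urelements and no form of choice. It says that atoms have no elements, and it has extensionality for sets and classes, foundation, pairing, union, power set, infinity, separation and collection for classes, and the full comprehension scheme. Apart from comprehension these are finitely many axioms. The individuals satisfy $\ZFU$, which is ZF with urelements and collection. The \emph{kernel} of an individual $x$ is the set of atoms in $\TC(\{x\})$, and $x$ is \emph{pure} if its kernel is empty. The axiom of \emph{pure choice} $\PC$ says that every pure set can be well-ordered.

The \emph{second-order reflection principle} $\RP$ is the following scheme. If $\varphi(X_1,\dots,X_n)$ holds, then for some transitive set $v$,
\[\langle v,P(v)\rangle\models\varphi(X_1\cap v,\dots,X_n\cap v).\]
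Membership and the atom predicate are understood. An individual parameter $x$ can be represented by the class $\{x\}$. Our base theory is
\[\sT=\KMU+\PC+\RP.\]
Collection follows from $\RP$ and the other axioms, by reflecting the assertion that every element of a given set has a witness.

\subsection{Many atoms}
A class is \emph{small} if it injects into $A$ but $A$ does not inject into it. The \emph{abundant atom axiom} $\AAA$ of \cite{HY} has three clauses.
\begin{enumerate}
\item $\Ord$ is small.
\item For every small $X$ there are a small $I$ and a class $D\subseteq I\times X$ whose sections $D_i$ include all subclasses of $X$.
\item If $I$ is small and all sections of $D\subseteq I\times A$ are small, then $D$ is small.
\end{enumerate}
Without choice, clause (1) alone says little, since one non-well-orderable set of atoms already prevents $A$ from injecting into $\Ord$. We shall arrange a much stronger form of width.

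\begin{definition}
The \emph{indiscernible atom axiom} $\IA$ asserts that for every class $X$ there is a proper class $Y$ of atoms such that every transposition of two atoms in $Y$, extended to an automorphism of the universe, fixes $X$.
\end{definition}

Under $\IA$, every function from $A$ to $\Ord$ is constant on a proper class. So $A$ is not a union of $\Ord$ many sets.

\section{The pure part of a model}

The strength found in \cite{HY} appears when the classes are unrolled into pure sets, in the manner of Marek and Mostowski \cite{MM}. Without choice it is convenient to allow codes that are not extensional.

A \emph{code} is a pair $(E,r)$, where $E$ is a well-founded class relation and $r$ is an individual. A \emph{bisimulation} between $E$ and $F$ is a class relation such that, whenever $x$ is related to $y$, each $E$-predecessor of $x$ is related to some $F$-predecessor of $y$ and vice versa. Codes $(E,r)$ and $(F,s)$ are \emph{equivalent} if some bisimulation relates $r$ to $s$. The first is a \emph{member} of the second if it is equivalent to $(F,s')$ for some $s'\mathrel{F}s$.

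\begin{definition}
The \emph{pure part} $W$ of a model of class theory is the structure of codes modulo equivalence, with this membership relation and a constant $\kappa$. The constant names the code consisting of the ordinals and one further point above them all.
\end{definition}

We write $H_\theta$ for the set of pure sets whose transitive closure has size less than $\theta$, also for singular $\theta$.

\begin{definition}
A \emph{type} is a pair $\tau=(\alpha,\theta)$ such that $\alpha$ is inaccessible, $\theta>\alpha$ is a cardinal, and $|\nu|^{<\alpha}<\theta$ for all $\nu<\theta$. Let $H(\tau)=\langle H_\theta,\in,\alpha\rangle$, with $\alpha$ interpreting the constant $\kappa$.
\end{definition}

A \emph{full model} is a transitive set $v$ with $\langle v,P(v)\rangle\models\KMU$.

\begin{lemma}[$\ZFU+\PC$]\label{lem:type}
Let $v$ be a full model, let $\alpha=v\cap\Ord$, and let $\theta$ be the least nonzero ordinal that is not a surjective image of $v$. Then $\tau=(\alpha,\theta)$ is a type, which we call the type of $v$, and the pure part of $\langle v,P(v)\rangle$ is isomorphic to $H(\tau)$.
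\end{lemma}

\begin{proof}
By separation, $v$ contains all subsets of its members. Its pure sets therefore form a model of second-order $\ZFC$, so they form $V_\alpha$ and $\alpha$ is inaccessible. Clearly $\theta$ is a cardinal above $\alpha$. Suppose $f\colon v\to\nu$ is onto. By collection and separation in $v$, every subset of $\nu$ of size less than $\alpha$ is $f[x]$ for some $x\in v$. So $v$ maps onto $[\nu]^{<\alpha}$, and it follows that $\tau$ is a type.

A well-founded relation $E$ on $v$ has a collapse $f(x)=\{f(y):y\mathrel{E}x\}$, whose values are pure. Two codes are equivalent exactly when their points have the same collapse. If $f$ maps $v$ onto a transitive pure set, then $f$ is the collapse of the relation $f(x)\in f(y)$. So the sets coded are the members of transitive pure sets onto which $v$ maps. By $\PC$ these are the elements of $H_\theta$.
\end{proof}

\section{A pure theory of reflection}

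We now isolate the theory of these pure parts. It is modelled on Magidor's characterization \cite{Mag}: a cardinal $\kappa$ is supercompact if and only if for every $\lambda>\kappa$ there are $\bar\lambda<\kappa$ and an elementary $\pi\colon V_{\bar\lambda}\to V_\lambda$ sending its critical point to $\kappa$. It is also close to the reflective cardinals of \cite{HY}. We assume neither power set nor replacement.

\begin{definition}
The theory $\sR$, in the language $\{\in,\kappa\}$, has the following axioms.
\begin{enumerate}
\item[(R1)] Extensionality, foundation, pairing, union and separation hold. Every set belongs to a transitive set closed under finite subsets. The cardinal $\kappa$ is inaccessible, and $V_\kappa$ exists and satisfies $\ZFC$.
\item[(R2)] For each formula $\varphi(x)$: if $\varphi(a)$ holds and $m$ is transitive with $a,\kappa\in m$, then there are a type $\tau=(\alpha,\theta)$ with $\theta<\kappa$, a transitive $\bar m\in H_\theta$, an elementary $\pi\colon\langle\bar m,\in\rangle\to\langle m,\in\rangle$, and $\bar a\in\bar m$ such that
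\[\pi\rest\alpha=\mathrm{id},\qquad\pi(\alpha)=\kappa,\qquad\pi(\bar a)=a,\qquad H(\tau)\models\varphi(\bar a).\]
\end{enumerate}
In (R2), types and the structures $H(\tau)$ are computed in $V_\kappa$.
\end{definition}

The following observation lets us do all our constructions in $\ZFC$.

\begin{lemma}[transfer]\label{lem:transfer}
If $\ZFC$ proves that a sentence $\psi$ holds in $H(\tau)$ for every type $\tau$, then $\sR$ proves $\psi$.
\end{lemma}

\begin{proof}
If $\psi$ failed, then (R2) for $\neg\psi$ would give a counterexample in $V_\kappa$, which is a model of $\ZFC$.
\end{proof}

\begin{lemma}[$\ZFC$]\label{lem:sc}
If $\rho=(\kappa,\Theta)$ is a type and $\kappa$ is $|H_\Theta|$-supercompact, then $H(\rho)\models\sR$.
\end{lemma}

\begin{proof}
Every $H(\tau)$ satisfies (R1). Let $j\colon V\to M$ witness the supercompactness, with $j(\kappa)>\Theta$, and let $\varphi,a,m$ be as in (R2) for $H(\rho)$. In $M$, the pair $\rho$ is a type with the same $H(\rho)$, and $\rho$, $m$, $j\rest m$, $a$ are as required for $j(\kappa)$, $j(m)$, $j(a)$. By elementarity there are witnesses for $\kappa,m,a$ in $V$, and they lie in $H_\Theta$.
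\end{proof}

\begin{lemma}[$\ZFU+\PC$]\label{lem:down}
For each $\varphi$ there is an instance of $\RP$ with the following property. If a full model $v$ of type $\rho$ satisfies that instance, then $H(\rho)$ satisfies \textup{(R2)} for $\varphi$.
\end{lemma}

\begin{proof}
Let $\rho=(\kappa,\Theta)$, and let $a$ and $m$ be given. Fix a surjection $f\colon v\to m$ and points $p,q$ with $f(p)=a$ and $f(q)=\kappa$. Consider the classes
\begin{align*}
E&=\{\langle x,y\rangle:f(x)\in f(y)\},\\
S&=\{\langle\psi,\vec x\rangle:m\models\psi(f(\vec x))\},\\
O&=\{\langle\xi,x\rangle:\xi<\kappa\text{ and }f(x)=\xi\}.
\end{align*}
The following statements hold in $\langle v,P(v)\rangle$:
\begin{itemize}
\item the axioms of $\KMU$ other than comprehension;
\item $E$ is well-founded, and $(E,q)$ codes $\Ord$;
\item $S$ obeys the Tarski recursion for the structure whose elements are the codes $(E,x)$, with equivalence and membership of codes;
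\item $\langle\xi,x\rangle\in O$ if and only if $(E,x)$ codes the ordinal $\xi$;
\item the pure part satisfies $\varphi$ of $(E,p)$.
\end{itemize}
Reflect their conjunction to a transitive $u\in v$ containing $p$ and $q$. Then $u$ is a full model, say of type $\tau=(\alpha,\theta)$. The set of all prewellorders of $u$ belongs to $v$, so $\theta<\kappa$.

Let $\bar f\colon u\to\bar m$ be the collapse of $E\cap u$. Then $\bar m\in H_\theta$ is transitive, and $S\cap u$ is the pullback under $\bar f$ of the satisfaction relation of $\bar m$. Hence $\pi(\bar f(x))=f(x)$ defines an elementary map $\pi\colon\bar m\to m$, which lies in $H_\Theta$. Since $\bar f(q)=\alpha$, we have $\pi(\alpha)=\kappa$. If $\bar f(x)=\xi<\alpha$, then $\langle\xi,x\rangle\in O$, so $\pi(\xi)=\xi$. Finally, $\bar a=\bar f(p)$ satisfies $\pi(\bar a)=a$ and $H(\tau)\models\varphi(\bar a)$.
\end{proof}

\begin{theorem}\label{thm:necessary}
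The pure part of every model of $\sT$ satisfies $\sR$.
\end{theorem}

\begin{proof}
Suppose an axiom of $\sR$ fails there. Reflect this failure, together with the axioms of $\KMU$ other than comprehension and, in the case of (R2), the instance of $\RP$ from lemma \ref{lem:down}. The resulting full model contradicts lemma \ref{lem:type} or lemma \ref{lem:down}.
\end{proof}

\section{A tower of permutation models}

For the converse we want to attach to each type $\tau=(\alpha,\theta)$ a wide model with pure part $H(\tau)$. The first idea is to take $\theta$ many atoms and keep the classes that treat all but fewer than $\theta$ of them alike. Reflection, however, demands \emph{sets} of atoms resembling the class of all atoms. So the atoms for $\tau$ will contain copies of everything built for smaller types.

Work in $\ZFC$. For a set $S$ of atoms, $V(S)$ is the universe built over $S$. We represent it within the pure sets as in \cite{HY}: an atom is a pair $\langle0,\ell\rangle$ with a pure label $\ell$, and the set with elements $y$ is $\langle1,y\rangle$. Permutations of $S$ extend to automorphisms of $V(S)$. We use the Fraenkel--Mostowski theorem \cite[chapter 4]{Jech}. Given a group of permutations of $S$ and a normal filter of subgroups containing the stabilizer of each atom, the hereditarily symmetric objects form a transitive model of ZF with atoms that contains all the pure sets.

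For types $\sigma=(\alpha_\sigma,\theta_\sigma)$ and $\tau=(\alpha_\tau,\theta_\tau)$, write $\sigma\prec\tau$ if $\theta_\sigma<\alpha_\tau$. This is a well-founded partial order. Let $T_\tau=\{\sigma:\sigma\prec\tau\}$. A set $T$ of types is \emph{closed} if $T_\sigma\subseteq T$ for every $\sigma\in T$. By recursion we define a set of atoms $S_\sigma$ for each type. Along with these we define, for each closed $T$, a group $G(T)$ and a model $\cN(T)$ over $S(T)=\bigcup_{\sigma\in T}S_\sigma$.

Given $\cN(T_\sigma)$, let
\[B_\sigma=\{x\in\cN(T_\sigma):|\TC(\{x\})|<\alpha_\sigma\}.\]
Here and below, sizes are computed in the ambient universe. Introduce a new atom $a_\sigma(y)$, with label $\langle\sigma,y\rangle$, for each $y\in B_\sigma\times\theta_\sigma$, and let $S_\sigma$ be the set of these atoms. For $\nu<\theta_\sigma$, the function
\[c_{\sigma,\nu}=a_\sigma\rest(B_\sigma\times\nu)\]
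is a \emph{chart} of type $\sigma$. By induction, $|B_\sigma|=\alpha_\sigma$ and $|S_\sigma|=\theta_\sigma$, and the representatives of the elements of $B_\sigma$ lie in $V_{\alpha_\sigma}$.

Let $G(T)$ consist of the permutations $g$ of $S(T)$ that preserve each $S_\sigma$ and satisfy, for every $\sigma\in T$,
\[g(a_\sigma(y))=a_\sigma(p_\sigma(gy))\qquad(y\in B_\sigma\times\theta_\sigma).\]
Here $p_\sigma$, the \emph{correction} of $g$ at $\sigma$, must be a permutation of $B_\sigma\times\theta_\sigma$ that belongs to $\cN(T_\sigma)$ and is the identity outside $B_\sigma\times\nu$ for some $\nu<\theta_\sigma$.

An object $x\in V(S(T))$ is \emph{symmetric} if it has a \emph{support}: a finite set $C$ of charts, of types in $T$, such that every $g\in G(T)$ fixing each member of $C$ fixes $x$. Let $\cN(T)$ be the class of hereditarily symmetric objects.

\begin{lemma}\label{lem:tower}
Let $T$ be closed.
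\begin{enumerate}
\item $G(T)$ is a group. An element $g$ fixes $c_{\sigma,\nu}$ if and only if its correction at $\sigma$ is the identity on $B_\sigma\times\nu$.
\item If $T'\subseteq T$ is closed, then every $g\in G(T')$ has a \emph{natural extension} in $G(T)$, whose corrections outside $T'$ are trivial. Moreover,
\[\cN(T')=\cN(T)\cap V(S(T')).\]
\item $\cN(T)$ is a permutation model, invariant under $G(T)$, and it contains every chart of a type in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction we may assume the lemma for $T_\sigma$, for each $\sigma\in T$. In particular $B_\sigma\times\nu$ is invariant under $G(T_\sigma)$.

(1) If $g$ and $h$ have corrections $p$ and $q$ at $\sigma$, then $gh$ has correction $p\circ g(q)$, and $g^{-1}$ has correction $g^{-1}(p^{-1})$. These lie in $\cN(T_\sigma)$ and are the identity outside some $B_\sigma\times\nu$. Also, for all sufficiently large $\nu'<\theta_\sigma$,
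\begin{equation}\label{eq:chart}
g(c_{\sigma,\nu})=c_{\sigma,\nu'}\circ p\rest(B_\sigma\times\nu),
\end{equation}
which gives the second assertion.

(2) Extend $g$ by recursion on $\sigma\in T\setminus T'$, setting $g(a_\sigma(y))=a_\sigma(gy)$. This extension fixes all charts of types outside $T'$. So if $x\in V(S(T'))$ has support $C$ for $T$, then the members of $C$ with types in $T'$ support it for $T'$. The converse holds because elements of $G(T)$ restrict to elements of $G(T')$.

(3) By \eqref{eq:chart}, the image of a chart under $g$ is symmetric, being supported by another chart together with a support of $p$. So the filter generated by the stabilizers of charts is normal. The atom $a_\sigma(y)$ is supported by a chart together with a support of $y$. Thus all atoms are symmetric and all charts are hereditarily symmetric.
\end{proof}

\section{Wide models of class theory}

Fix a type $\tau=(\alpha,\theta)$. Write $A_\tau$, $G_\tau$ and $\cN_\tau$ for the atoms, group and model belonging to $T_\tau\cup\{\tau\}$. Atoms and charts of types in $T_\tau$ are called \emph{lower}. For $\nu<\theta$, let
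\begin{align*}
A_\tau^\nu&=S(T_\tau)\cup\ran c_{\tau,\nu},\\
U_\tau^\nu&=\{x\in\cN_\tau\cap V(A_\tau^\nu):|\TC(\{x\})|<\alpha\},
\end{align*}
and let $U_\tau=\bigcup_{\nu<\theta}U^\nu_\tau$. Each $g\in G_\tau$ preserves $A^\nu_\tau$ for all large $\nu$, so $U_\tau$ is invariant and belongs to $\cN_\tau$. Our model of class theory is
\[\cM_\tau=\langle U_\tau,\ P(U_\tau)\cap\cN_\tau\rangle.\]

Every element of $\cN_\tau$ has a support consisting of a finite set $C$ of lower charts and one chart $c_{\tau,\nu}$. We denote such a support by $(C,\nu)$, and the group fixing it by $\Fix_\tau(C,\nu)$. Any $g\in G_\tau$ that is the identity on $A^\nu_\tau$ lies in this group.

\begin{lemma}\label{lem:moves}
Let $\nu<\theta$.
\begin{enumerate}
\item If a permutation $h\in\cN_\tau$ of $A_\tau$ moves only atoms in $\ran c_{\tau,\nu}$, then $h\in G_\tau$.
\item For every $x\in U_\tau$ there is $g\in G_\tau$, the identity on $A_\tau^\nu$, with $gx\in U_\tau^{\nu+\alpha}$.
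\item $|U_\tau^\nu|<\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The permutation $c_{\tau,\nu}^{-1}\circ h\circ c_{\tau,\nu}$ lies in $\cN_\tau$ and has only lower atoms in its kernel. By lemma \ref{lem:tower}(2) it lies in $\cN(T_\tau)$. Extended by the identity, it is the required correction.

(2) Let $F$ be the set of $\xi$ such that some $a_\tau(b,\xi)$ is in the kernel of $x$. Then $F$ is bounded in $\theta$ and $|F|<\alpha$. Choose a permutation $f$ of $\theta$ that is the identity on $\nu$ and on a final segment, with $f[F]\subseteq\nu+\alpha$. Let $g$ fix the lower atoms and send $a_\tau(b,\xi)$ to $a_\tau(b,f(\xi))$.

(3) The size is at most $(|\nu|+\alpha)^{<\alpha}$.
\end{proof}

\begin{theorem}\label{thm:model}
The structure $\cM_\tau$ satisfies $\PC$, $\IA$, ``$\Ord$ is small,'' and all axioms of $\KMU$ except possibly collection. Its pure part is isomorphic to $H(\tau)$. Both $\cM_\tau$ and this isomorphism are interpretable in $H(\tau)$, without parameters and uniformly in $\tau$.
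\end{theorem}

\begin{proof}
The set $U_\tau$ is transitive, and its pure sets are $V_\alpha$. It is closed under pairs and unions, and under subsets and power sets as computed in $\cN_\tau$. Comprehension follows from separation in $\cN_\tau$. This gives $\PC$ and the stated axioms of $\KMU$.

Suppose a class $X$ has support $(C,\nu)$. Then $A_\tau\setminus A_\tau^\nu$ is a proper class of $\cM_\tau$. By lemma \ref{lem:moves}(1), a transposition of two of its elements lies in $\Fix_\tau(C,\nu)$ and so fixes $X$. This proves $\IA$. Hence the atoms do not inject into the ordinals, while $\xi\mapsto a_\tau(\emptyset,\xi)$ injects the ordinals into the atoms.

Every $z\in H_\theta$ has a code in $\cM_\tau$, obtained by copying $\langle\TC(\{z\}),\in\rangle$ onto the atoms $a_\tau(\emptyset,\xi)$ for $\xi$ below some $\nu<\theta$. Conversely, let $f\in\cN_\tau$ be the collapse of a well-founded relation on $U_\tau$, and let $(C,\nu)$ support $f$. The values of $f$ are pure, so $f$ is constant on the orbits of $\Fix_\tau(C,\nu)$. By lemma \ref{lem:moves}, its range is $f[U_\tau^{\nu+\alpha}]$, which has size less than $\theta$. So the pure part is $H(\tau)$.

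For the interpretation, replace $\tau$ by $0$ in the labels of the atoms of $S_\tau$. Then each $U_\tau^\nu$ is an element of $H_\theta$. The construction for each lower type takes place in $V_\alpha$. An element of $G_\tau$ is determined by its restriction to some $A_\tau^\nu$ beyond which its correction at $\tau$ is trivial, and this restriction is in $H_\theta$. So $G_\tau$, its action, and $U_\tau$ are definable over $H(\tau)$.

Let a triple $(C,\nu,Y)$, where $(C,\nu)$ is a support and $Y\in H_\theta$ is a subset of $U_\tau$, represent the class
\[[C,\nu,Y]=\{gy:g\in\Fix_\tau(C,\nu),\ y\in Y\}.\]
This class has support $(C,\nu)$. Conversely, by lemma \ref{lem:moves}, any class $X$ with support $(C,\nu)$ equals $[C,\nu,X\cap U_\tau^{\nu+\alpha}]$. This interprets the classes. The copying described above defines the isomorphism.
\end{proof}

\begin{theorem}\label{thm:AAA}
If $\theta$ is a strong limit cardinal, then $\cM_\tau\models\AAA$.
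\end{theorem}

\begin{proof}
Write $B=B_\tau$. Call a set in $\cN_\tau$ \emph{bounded} if it injects, in $\cN_\tau$, into $B\times\nu$ for some $\nu<\theta$. Each $A_\tau^\nu$ is bounded, since the lower atoms belong to $B$. A product of two bounded sets is bounded, since $B$ is closed under pairs.

We claim that the small classes are exactly the bounded ones. A bounded class injects into $A_\tau$ by a chart. A function from $A_\tau$ to $B\times\nu$ with support $(C,\nu')$ is constant outside $A_\tau^{\nu'}$, because transpositions there fix the function and all its values. So bounded classes are small.

For the converse it suffices to consider a class $X$ of atoms, say with support $(C,\nu)$. Using transpositions again,
\begin{equation}\label{eq:dichotomy}
X\subseteq A_\tau^\nu\quad\text{or}\quad A_\tau\setminus A_\tau^\nu\subseteq X.
\end{equation}
In the second case, send each lower atom $b$ to $a_\tau(b,\nu)$, and send $a_\tau(b,\xi)$ to $a_\tau(b,\nu+1+\xi)$. This injects $A_\tau$ into $X$. The map is the identity once $\xi\geq(\nu+1)\cdot\omega$, so it is definable from a chart and lies in $\cN_\tau$. Thus a small $X$ falls under the first case, and the claim is proved.

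Clause (1) of $\AAA$ is part of theorem \ref{thm:model}. For clause (2), it suffices to find in $\cN_\tau$ a surjection from a bounded set onto $P(B\times\nu)\cap\cN_\tau$. We use the usual orbit argument for small violations of choice; compare \cite{Blass}. Every $Y$ in this power set belongs to $\cN(T_\tau)$, and a support for it can be listed as a finite sequence $\vec c\in B$ of lower charts. The orbit
\[\{\langle g\vec c,gY\rangle:g\in G(T_\tau)\}\]
is an invariant partial function on $B$ taking the value $Y$. There are at most $2^{|\nu|+\alpha}<\theta$ such orbits. Any enumeration $\langle O_\xi:\xi<\nu'\rangle$ of them with $\nu'<\theta$ is invariant. The partial map $\langle b,\xi\rangle\mapsto O_\xi(b)$ on $B\times\nu'$ is the desired surjection.

For clause (3), let $I$ and $D$ be given, and let $f$ inject $I$ into some $B\times\nu'$. Let $(C,\nu)$ support both $f$ and $D$. A transposition outside $A_\tau^\nu$ fixes $f$ and its values, hence each $i\in I$, and hence each $D_i$. So \eqref{eq:dichotomy} holds for every $D_i$ with this one $\nu$. Since $D_i$ is small, $D_i\subseteq A_\tau^\nu$. Thus $D\subseteq I\times A_\tau^\nu$ is bounded.
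\end{proof}

\section{Second-order reflection in the wide models}

When $\tau\prec\rho$, the model $\cM_\rho$ contains $U_\tau$ as a set, and by lemma \ref{lem:tower}(2) its subsets there are exactly the classes of $\cM_\tau$. To reflect a class $X$, we move this set into a position where it meets $X$ correctly.

\begin{theorem}\label{thm:reflection}
For each second-order formula $\varphi$ there is a formula $\varphi^*$ such that $\ZFC$ proves the following. If $\rho$ is a type and $H(\rho)$ satisfies \textup{(R2)} for $\varphi^*$, then $\cM_\rho$ satisfies $\RP$ for $\varphi$.
\end{theorem}

\begin{proof}
We treat one class parameter; several are handled in the same way with a common support. Let $\rho=(\kappa,\Theta)$ and suppose $\cM_\rho\models\varphi(X)$, where $X$ has support $(C,\nu)$. Put
\[\eta=\nu+\kappa,\qquad Z=U_\rho^\eta,\qquad Y=X\cap Z,\qquad a=\langle V_\kappa,C,\nu,\eta,Z,Y\rangle,\]
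using the representation from theorem \ref{thm:model}. Let $\varphi^*(a)$ say that the first entry is $V_\kappa$, that $(C,\nu)$ is a support, that $\eta$ and $Z$ are as displayed, that $Y\subseteq Z$, and that the interpreted model satisfies $\varphi([C,\nu,Y])$.

Since $\rho$ is a type, there is a transitive $m\in H_\Theta$ containing $a$ and $\kappa$ and closed under subsets of size less than $\kappa$. Apply (R2) to get $\tau=(\alpha,\theta)\prec\rho$ and $\pi\colon\bar m\to m$, with
\[\bar a=\langle V_\alpha,\bar C,\bar\nu,\bar\eta,\bar Z,\bar Y\rangle.\]
Then $\bar\eta=\bar\nu+\alpha$ and $\bar Z=U_\tau^{\bar\eta}\subseteq\bar m$, and $\cM_\tau\models\varphi(\bar X)$ for $\bar X=[\bar C,\bar\nu,\bar Y]$.

If $y\in\bar m$ and $|\pi(y)|<\kappa$, then by elementarity $\bar m$ contains an enumeration of $y$ of length less than $\alpha$, so $\pi(y)=\pi[y]$. By induction on rank, $\pi$ is the identity on $V_\alpha$. In particular $\bar C=C$.

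\smallskip\emph{Placing the smaller model.}
Note that $B_\tau\cup S_\tau\subseteq B_\rho$. Define an injection $e\colon A_\tau\to A_\rho$ to be the identity on $S(T_\tau)$, and on $S_\tau$ by
\[e(a_\tau(b,\xi))=\begin{cases}a_\rho(b,\pi(\xi))&\text{if }\xi<\bar\eta,\\ a_\rho(a_\tau(b,\xi),\eta)&\text{if }\xi\geq\bar\eta.\end{cases}\]
This map is definable from the charts $c_{\tau,\bar\eta}$ and $c_{\rho,\eta+1}$, the pure set $\pi\rest\bar\eta$, and the invariant sets $S(T_\tau)$ and $S_\tau$. So $e\in\cN_\rho$. It therefore extends to an isomorphism of $\cN_\tau=\cN_\rho\cap V(A_\tau)$ onto $\cN_\rho\cap V(\ran e)$.

Let $v=e(U_\tau)$. This is a transitive set of size less than $\kappa$ with kernel in $A_\rho^{\eta+1}$, so $v\in U_\rho$. Its subsets in $\cM_\rho$ are exactly the images of the classes of $\cM_\tau$. Hence $\cM_\rho$ satisfies $\langle v,P(v)\rangle\models\varphi(e(\bar X))$. It remains to prove that $e(\bar X)=X\cap v$.

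The maps $e$ and $\pi$ agree on the atoms of $A_\tau^{\bar\eta}$, and $\pi$ acts elementwise on the sets in $\bar Z$. So
\begin{equation}\label{eq:agree}
e(x)=\pi(x)\qquad(x\in\bar Z).
\end{equation}

\smallskip\emph{Claim.} For every $\bar g\in\Fix_\tau(C,\bar\nu)$ there is $g\in\Fix_\rho(C,\nu)$ with $g\circ e=e\circ\bar g$.

\smallskip
Let $g_0\in G_\rho$ be the natural extension of $\bar g$. It lies in $\Fix_\rho(C,\nu)$. Put
\[e'=g_0(e)=g_0\circ e\circ\bar g^{-1},\]
which belongs to $\cN_\rho$. On $S(T_\tau)$, both $e$ and $e'$ are the identity. For $\xi<\bar\nu$, since $\bar g$ fixes $c_{\tau,\bar\nu}$,
\[e'(a_\tau(b,\xi))=g_0\bigl(a_\rho(\bar g^{-1}b,\pi(\xi))\bigr)=a_\rho(b,\pi(\xi)).\]
So $e$ and $e'$ agree on $A_\tau^{\bar\nu}$ and map it into $A_\rho^\nu$.

Let $D=A_\tau\setminus A_\tau^{\bar\nu}$ and $Q=A_\rho^{\eta+1}\setminus A_\rho^\nu$. The map $e$ sends $D$ into $Q$. So does $e'$, because $\bar g$ preserves $D$ and $g_0$ preserves $Q$. The map
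\[k(a_\rho(b,\xi))=a_\rho(b,\eta+1+\xi)\]
sends $Q$ onto a disjoint copy of $Q$. Let $h_1$ exchange $e'(d)$ with $k(e(d))$ for every $d\in D$, and let $h_2$ exchange $q$ with $k(q)$ for every $q\in Q$. Both fix all other atoms.

The permutation $h=h_2\circ h_1$ belongs to $\cN_\rho$, and so to $G_\rho$ by lemma \ref{lem:moves}(1). It is the identity on $A_\rho^\nu$, and $h\circ e'=e$. Thus $g=h\circ g_0$ lies in $\Fix_\rho(C,\nu)$ and satisfies $g\circ e=h\circ e'\circ\bar g=e\circ\bar g$. This proves the claim.

\smallskip\emph{Matching the classes.}
Suppose $x\in\bar X$, say $x=\bar gy$ with $y\in\bar Y$ and $\bar g\in\Fix_\tau(C,\bar\nu)$. Take $g$ from the claim. By \eqref{eq:agree}, $e(x)=g(\pi(y))$. This is in $X$, since $\pi(y)\in Y$ and $g$ fixes $X$.

Conversely, suppose $x\in U_\tau$ and $e(x)\in X$. By lemma \ref{lem:moves}(2), choose $\bar g\in\Fix_\tau(C,\bar\nu)$ with $\bar gx\in\bar Z$, and take $g$ from the claim. Then
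\[\pi(\bar gx)=e(\bar gx)=g(e(x))\in X\cap Z=Y.\]
So $\bar gx\in\bar Y$, and hence $x\in\bar X$.
\end{proof}

\section{The pure content of second-order reflection}

We can now put the two directions together.

\begin{maintheorem}\label{thm:main}
For a structure $W$ in the language $\{\in,\kappa\}$, the following are equivalent.
\begin{enumerate}
\item $W\models\sR$.
\item $W$ is isomorphic to the pure part of a model of $\sT$.
\item $W$ is isomorphic to the pure part of a model of $\sT+\IA+{}$``$\Ord$ is small.''
\end{enumerate}
The model in \textup{(3)} and the isomorphism can be interpreted in $W$, uniformly and without parameters. If $W$ satisfies the power set axiom, then this model satisfies the abundant atom axiom.
\end{maintheorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by theorem \ref{thm:necessary}. Assume (1), and apply the interpretation of theorem \ref{thm:model} inside $W$.

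By lemma \ref{lem:transfer}, all the conclusions of that theorem hold for the interpreted model, including the isomorphism of its pure part with $W$. By theorem \ref{thm:reflection}, every $H(\tau)$ satisfies the sentence ``if (R2) holds for $\varphi^*$, then the interpreted model satisfies $\RP$ for $\varphi$.'' So $W$ satisfies this sentence too. Hence the interpreted model satisfies $\RP$, and therefore also collection. Finally, $H_\theta$ satisfies the power set axiom exactly when $\theta$ is a strong limit, so theorem \ref{thm:AAA} transfers in the same way.
\end{proof}

For a theory $\Sigma$ in the language $\{\in,\kappa\}$, let $\Sigma^W$ assert that $\Sigma$ holds in the pure part. The main theorem shows that $\sT+\Sigma^W$ is mutually interpretable with $\sR+\Sigma$. What it proves about the pure part is exactly what $\sR+\Sigma$ proves. Neither fact changes if we add $\IA$ and ``$\Ord$ is small.'' Let us look at three cases.

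\subsection{More than $\Ord$ many atoms}
The question left open in \cite{Yao22} and taken up in \cite{HY} is whether reflection with more than $\Ord$ many atoms must exceed the large cardinals compatible with $V=L$. If choice is confined to pure sets, it need not.

\begin{corollary}\label{cor:L}
The following theories are equiconsistent.
\begin{enumerate}
\item $\KM+\RP$, with no atoms.
\item $\sT+\IA+{}$``$\Ord$ is small''${}+(V=L)^W$.
\end{enumerate}
\end{corollary}

\begin{proof}
In a model of $\sR$, the set $V_\kappa$ with all its subsets satisfies $\KM$, by lemma \ref{lem:transfer}. It satisfies $\RP$ by (R2) applied to $a=\langle V_\kappa,X\rangle$, for then $\bar a=\langle V_\alpha,X\cap V_\alpha\rangle$. So (2) interprets (1).

For each $n$, theory (1) proves that there is a $\Pi^1_n$-indescribable cardinal $\kappa$ \cite{HY}. Such a cardinal is $\Pi^1_n$-indescribable in $L$ \cite[\S6]{Kan}. In $L$, the set $V_\kappa$ is a full model of type $(\kappa,\kappa^+)$, and it satisfies any given finite part of $\RP$ if $n$ is large enough. By lemma \ref{lem:down} and compactness, the consistency of (1) implies that of $\sR+V{=}L$. Now apply the main theorem.
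\end{proof}

In these models the pure part has no cardinal above $\kappa$, and this cannot be improved. If $\kappa^+$ exists in $W$, then (R2) gives an elementary map $L_{\alpha^+}\to L_{\kappa^+}$ with critical point $\alpha$, and so $0^\#$ exists \cite[\S21]{Kan}.

\subsection{Abundant atoms}

\begin{corollary}\label{cor:AAA}
The following theories are mutually interpretable.
\begin{enumerate}
\item $\sT+\AAA$.
\item $\sT+\AAA+\IA$.
\item $\sR+{}$the power set axiom.
\end{enumerate}
They have a model if some $\kappa$ is $\beth_\omega(\kappa)$-supercompact. Each of them interprets $\ZFC$ with a cardinal $\alpha$ that is $\beth_n(\alpha)$-supercompact for all $n<\omega$.
\end{corollary}

\begin{proof}
By the main theorem, (3) interprets (2), which extends (1).

To interpret (3) in (1), first consider a full model of $\AAA$, of type $(\alpha,\theta)$. By induction on $n$, some small class maps onto $\beth_n(\alpha)$. For $n=0$ use $\Ord$. A class indexing the subclasses of a class that maps onto $\lambda$ itself maps onto $P(\lambda)$. Hence $\theta\geq\beth_\omega(\alpha)$. By $\RP$, theory (1) therefore proves that $V_{\kappa+n}$ exists in $W$ for every $n$.

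Let $W'$ consist of the members of those transitive sets of $W$ that inject into some $V_{\kappa+n}$. In any $H(\alpha,\theta)$ with $\theta\geq\beth_\omega(\alpha)$, this definition gives $H_{\beth_\omega(\alpha)}$, and $(\alpha,\beth_\omega(\alpha))$ is a type. So $W'$ satisfies (R1) and power set, by lemma \ref{lem:transfer}. For (R2), let $\varphi,a,m$ be given in $W'$. Apply (R2) in $W$ to the parameter $\langle a,m\rangle$ and the formula ``all $V_{\kappa+n}$ exist, $m\in W'$, and $\varphi(a)$ holds in $W'$.'' The restriction of the resulting embedding to the preimage of $m$ is as required, for the type $(\alpha,\beth_\omega(\alpha))$.

The upper bound is lemma \ref{lem:sc} with $\Theta=\beth_\omega(\kappa)$. For the lower bound, work in (3). For each $n$, (R2) gives an elementary $\pi\colon V_{\alpha+n+5}\to V_{\kappa+n+5}$ with critical point $\alpha$ and $\pi(\alpha)=\kappa$. As in \cite{Mag}, the seed $\pi[V_{\alpha+n}]$ defines a normal fine measure on $P_\alpha(V_{\alpha+n})$. Its image under $\pi$ is such a measure on $P_\kappa(V_{\kappa+n})$. One more application of (R2) reflects the existence of all these measures, together with the power set axiom, to a cardinal of $V_\kappa$.
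\end{proof}

Thus $\ZFC$ with a supercompact cardinal proves the consistency of $\sT+\AAA$. If choice for all sets is added, then by \cite{HY} the same theory interprets $\KM$ with a supercompact cardinal, and the order of consistency strength is reversed. The difference lies in clause (3) of $\AAA$. To bound a sequence of cardinals by that clause, one must first choose a class representing each of them.

\subsection{Exactly one supercompact cardinal}

\begin{corollary}\label{cor:sc}
The theory $\sR+\ZFC$ is equivalent to $\ZFC+{}$``$\kappa$ is supercompact.'' Hence $\sT+\AAA+\IA+\ZFC^W$ is mutually interpretable with that theory, and conservative over it for assertions about the pure part.
\end{corollary}

\begin{proof}
Assume $\sR+\ZFC$ and let $\lambda>\kappa$. Apply (R2) with $a=V_\lambda$, with $m=V_{\lambda+1}$, and with the formula ``$a$ is a level of the cumulative hierarchy.'' This gives the embedding in Magidor's characterization.

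Conversely, suppose $\kappa$ is supercompact and $\varphi,a,m$ are as in (R2). Choose a strong limit $\Theta$ with $m\in H_\Theta$ and $H(\kappa,\Theta)\models\varphi(a)$, and apply lemma \ref{lem:sc}. The rest follows from the main theorem.
\end{proof}

With choice for all sets, the universe is well-orderable and the pure part has a largest cardinal. So $\sT+\ZFC^W$ proves that some set cannot be well-ordered.

\subsection{Failure of bi-interpretation}
For the theories with $\IA$, these interpretations cannot be improved to bi-interpretations. The argument is the rigidity argument used in \cite{HY} for first-order urelement set theory. The axiom $\IA$ makes it work with class parameters.

\begin{theorem}\label{thm:nobi}
No model of $\KMU+\IA$ is bi-interpretable, even with parameters, with a model of extensionality and $\in$-induction, or with a model of pure Kelley--Morse theory.
\end{theorem}

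\begin{proof}
Suppose $M\models\KMU+\IA$ is bi-interpretable with such an $N$. Finitely many parameters from $M$ suffice to define $N$, the copy $M'$ of $M$ inside $N$, and an isomorphism $i\colon M\to M'$. By $\IA$, some transposition $t$ of two atoms fixes all these parameters.

Then $t$ induces an automorphism of $N$ that is definable in $M$. Because we have a bi-interpretation, it is also definable in $N$, so it is trivial by $\in$-induction and extensionality. Hence $t$ acts trivially on $M'$. But $t$ commutes with $i$, so it acts trivially on $M$, a contradiction.
\end{proof}

\section{Concluding philosophical remarks}

Hamkins and Yao read an abundance of well-ordered atoms as a sign that the cumulative hierarchy was stopped too soon, since the atoms themselves code its continuation. Corollary \ref{cor:L} shows how much this depends on the well-order. A universe can satisfy full second-order reflection and be too wide to be exhausted in $\Ord$ many steps, while coding no pure set that its pure classes did not already code.

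They also ask for urelement theories that are not bi-interpretable with any pure set theory. Theorem \ref{thm:nobi} shows that such theories are compatible with second-order reflection and abundant atoms. The main theorem shows that their atoms still give no new information about pure sets. Whatever is assumed about the pure part, reflection adds to it exactly the theory $\sR$.

Two questions are not settled here. The first is the exact strength of reflection with more than $\Ord$ many \emph{well-ordered} atoms. The second is what happens when pure choice is dropped as well. Our upper bounds apply to that weaker base theory, but our lower bounds in terms of supercompactness in $\ZFC$ use $\PC$.

\begin{thebibliography}{Yao23}

\bibitem[Ber76]{Ber} P. Bernays, \emph{On the problem of schemata of infinity in axiomatic set theory}, in Sets and Classes (G. H. M\"uller, ed.), North-Holland, 1976, 121--172.

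\bibitem[Bla79]{Blass} A. Blass, \emph{Injectivity, projectivity, and the axiom of choice}, Trans. Amer. Math. Soc. 255 (1979), 31--59.

\bibitem[HY22]{HY} J. D. Hamkins and B. Yao, \emph{Reflection in second-order set theory with abundant urelements bi-interprets a supercompact cardinal}, arXiv:2204.09766.

\bibitem[Jec73]{Jech} T. Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem[Kan03]{Kan} A. Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\bibitem[Mag71]{Mag} M. Magidor, \emph{On the role of supercompact and extendible cardinals in logic}, Israel J. Math. 10 (1971), 147--157.

\bibitem[MM75]{MM} W. Marek and A. Mostowski, \emph{On extendability of models of ZF set theory to the models of Kelley--Morse theory of classes}, in Lecture Notes in Mathematics 499, Springer, 1975.

\bibitem[Yao22]{Yao22} B. Yao, \emph{Reflection principles and second-order choice principles with urelements}, Ann. Pure Appl. Logic 173 (2022).

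\bibitem[Yao23]{Yao23} B. Yao, \emph{Set Theory with Urelements}, Ph.D. dissertation, University of Notre Dame, 2023.

\end{thebibliography}

\end{document}
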